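# Convergent perturbation theory for a quantum impurity in a Bose–Einstein condensate up to the critical momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a mobile impurity coupled linearly to the Bogoliubov excitations of a three-dimensional condensate at zero temperature. We prove that the perturbation series for its spectrum, parametrized by the group velocity, converges. The radius of convergence is bounded below uniformly in the ultraviolet cutoff and in the velocity, up to and including the speed of sound. It follows that the diagrammatic series for the subsonic energy and the effective mass converge, and that the Landau critical momentum $P_c$ is the sum of a convergent series. At $P_c$ the spectrum has a singular term $(P_c-P)^3\ln(P_c-P)$, whose coefficient is given exactly by the lowest order.

## I. INTRODUCTION

An impurity moves through a Bose–Einstein condensate without friction until its velocity reaches the speed of sound $c$. This threshold has been observed in trapped sodium [2], and the dressed impurity has since been studied both at rest [3] and in supersonic motion [4]. The basic model couples a particle of mass $M$ linearly to Bogoliubov phonons. For this model Novikov and Ovchinnikov [1] organized the diagrams into an expansion for the pole of the Green's function. They evaluated two orders of the energy and of the effective mass, and found a logarithmic divergence in the rest energy. They did not address convergence.

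Later work studied this divergence by the renormalization group [5] and identified the corrections to the linear coupling [6]. Lampart [7] removed the ultraviolet cutoff nonperturbatively. Hinrichs and Lampart [8] proved that the resulting Hamiltonian has a ground state for $|P|<Mc$ at every coupling. For optical phonons the perturbation series converges because of the spectral gap [9], but a condensate has no gap. The closest gapless result is that of Abdesselam and Hasler [10] for the Nelson model. It covers bare velocities below the wave speed, and its range of couplings shrinks to zero as the cutoff is removed.

The critical momentum lies above $Mc$, outside the range of these theorems. It has been computed with mean-field and variational states [11,12], and Ref. [12] proposed that it equals the effective mass times $c$. The form of the spectrum near a phonon emission threshold was predicted by Pitaevskii [13] from diagrammatic arguments.

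In this work we control all orders of the expansion, without cutoffs, on the whole interval $|P|\le P_c$. We expand at fixed group velocity and prove convergence uniformly up to the velocity $c$ (Theorem 1). We then determine the exact leading singularity at $P_c$ (Theorem 2). The method adds phonon modes shell by shell. This idea is due to Pizzo [14], and it has been applied to ultraviolet limits [15] and to non-self-adjoint operators [16]. Here the shells are adapted to the Cherenkov cone and the momentum is retuned at each step, so that one induction covers both the ultraviolet limit and the sonic point.

## II. MODEL HAMILTONIAN

We take the Hamiltonian of Ref. [1] in infinite volume and at fixed total momentum $P$ [17]. We set $\hbar=M=c=1$, so that the boson mass $m$ is the mass ratio. Up to a constant,

$$H_\Lambda(P)=\tfrac12(P-P_f)^2+\int\epsilon(k)B_k^\dagger B_k\,d^3k+\lambda\,\phi(v1_{|k|\le\Lambda}),\tag{1}$$

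$$\epsilon(k)=|k|\sqrt{1+k^2/4m^2},\qquad v(k)^2=\frac{k^2}{4\pi m^3\epsilon(k)}.$$

Here $P_f=\int kB_k^\dagger B_k\,d^3k$ and $\phi(u)=\int u(k)(B_k+B_k^\dagger)\,d^3k$. For density $n$ and impurity–boson coupling $g$, the expansion parameter is

$$\alpha=\lambda^2=\frac{g^2nm^2}{4\pi^2Mc}.$$

With $g=2\pi a/m_r$, where $a$ is the scattering length and $m_r$ the reduced mass, this is the parameter $g_M$ of Ref. [1].

Let $E_\Lambda(P)$ be the bottom of the spectrum. Let $Z(P)$ be the spectral weight of the phonon vacuum $\Omega$ at that energy, which is the weight of the pole of the Green's function.

We use one published result about this model [7,8]. There are $P$-independent numbers $\Sigma_\Lambda=\alpha\Sigma^{(1)}_\Lambda+\alpha^2\Sigma^{(2)}_\Lambda$ such that, for real $\lambda$, $H_\Lambda(P)-\Sigma_\Lambda$ converges in the norm resolvent sense to a semibounded self-adjoint operator $H_\infty(P)$. Moreover $E_\Lambda(P)-\Sigma_\Lambda$ converges to the bottom $E_\infty(P)$ of its spectrum.

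Until that limit is taken we assume $1\le\Lambda<\infty$. Constants $C$, including those implied by $O(\cdot)$, depend only on $m$.

A state with group velocity $w$ along the third axis is a stationary point of $E(P)-wP_3$. We therefore write $\hat H(P)=H(P)-wP_3$ and $\hat E(P)=E(P)-wP_3$. We allow complex $\lambda$, and complex $w$ in the closed square

$$\mathcal D=\{w:|\mathrm{Re}\,w|+|\mathrm{Im}\,w|\le1\}.$$

The sonic point $w=1$ is a corner of $\mathcal D$.

Phonons will be classified by the function

$$D(k)=k^2+|k|-|k_3|.$$

A *configuration* $X$ consists of finitely many phonon momenta $k_i\in\mathbb R^3$, possibly none, and an extra energy $s\ge0$. We put

$$K_X=\sum k_i,\qquad \eta_X=s+\sum\big(\epsilon(k_i)-wk_{i,3}\big),$$

$$D_X=\sum D(k_i),\qquad d_X=\tfrac14K_X^2+\mathrm{Re}\,\eta_X.$$

There is a constant $\kappa\in(0,1)$ such that, for all $X$ and all $w\in\mathcal D$,

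$$|\eta_X|\le\sqrt2\,\mathrm{Re}\,\eta_X,\qquad d_X\ge\kappa D_X.\tag{2}$$

To prove this, note that $\mathrm{Re}(\epsilon-wk_3)\ge|k|-|k_3|+|\mathrm{Im}\,w||k_3|$. This gives the first inequality and also $\sum(|k_i|-|k_{i,3}|)\le d_X$. For $|k|>1$ we have $\epsilon-|k|\ge\kappa_1k^2$ with $\kappa_1=\sqrt{1+1/4m^2}-1$. These phonons therefore contribute at most $d_X/\kappa_1$ to $\sum k_i^2$.

For the remaining phonons we may assume $\mathrm{Re}\,w\ge0$, by reflection. Then $\mathrm{Re}(\epsilon-wk_3)\ge(|k|-k_3)/2$. Hence $S=\sum|k_i|$ obeys $S\le|K_X|+2\,\mathrm{Re}\,\eta_X$, so either $S\le2|K_X|$ or $S\le4\,\mathrm{Re}\,\eta_X$. In both cases

$$\sum_{|k_i|\le1}k_i^2\le\min(S,S^2)\le16\,d_X.$$

Thus (2) holds with $\kappa=(17+1/\kappa_1)^{-1}$.

We also need a phase space bound. If $D(k)\le\sigma^2$, then $|k|\le\sigma$ and the direction of $k$ lies in a solid angle of at most $4\pi\sigma^2/|k|$. Since $v^2\le\min(|k|,2m)/4\pi m^3$,

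$$\int_{D\le\sigma^2}v^2\,d^3k\le C\min(\sigma^5,\sigma^3).\tag{3}$$

## III. SHELL-BY-SHELL CONSTRUCTION OF THE POLE

Let $H_\sigma(P)$ be the Hamiltonian (1) on the Fock space of the modes with $|k|\le\Lambda$ and $D(k)>\sigma^2$. On these modes $\epsilon$ is bounded above and away from zero. Hence $H_\sigma(P)$ is an analytic family of type (A) in $(\lambda,P)\in\mathbb C\times\mathbb C^3$ [18]. Squares of complex vectors are bilinear. We fix

$$\theta=\frac1{32},\quad L=\frac{2000}\kappa,\quad\Gamma=32L,\quad\rho=\frac1{10\sqrt L},\quad b=\sqrt{\kappa/13},\quad r=b\sigma.$$

Given a center $(P_*,f)\in\mathbb C^3\times\mathbb C$, define

$$T(X,q,\zeta)=\hat H_\sigma(P_*+q-K_X)+\eta_X-f-\zeta,$$

$$\Delta(X,q,\zeta)=\tfrac12(q-K_X)^2+\eta_X-\zeta.$$

Taking the real part of $\Delta$ gives

$$|\Delta|\ge d_X-3R^2\qquad\text{if }|q|\le R,\ |\zeta|\le R^2.\tag{4}$$

We call the scale $\sigma$ *regular*, with center $(P_*,f)$ and tolerance $t\le10^{-5}$, if two conditions hold.

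**(A)** For all $X$, $|q|\le r$ and $|\zeta|\le r^2$ with $|\Delta|\ge\theta r^2$, the operator $T$ is invertible and

$$\|T^{-1}\|\le\frac{\Gamma}{r\sqrt{r^2+D_X}}.$$

**(B)** For $|P-P_*|\le r$, the spectrum of $\hat H_\sigma(P)$ in the disc $|z-f|\le r^2$ is one simple eigenvalue $\hat E_\sigma(P)$, with Riesz projection $\Pi_\sigma(P)$. They satisfy

$$\hat E_\sigma(P_*)=f,\quad\nabla\hat E_\sigma(P_*)=0,\quad\|\nabla^2\hat E_\sigma-1\|\le t,\quad\|\Pi_\sigma\|\le1+t.$$

By (B), $|\hat E_\sigma-f|\le3r^2/4$. On the circle $|z-f|=r^2$, condition (A) with empty $X$ bounds the resolvent by $\Gamma/r^2$. The maximum principle then gives, throughout the disc,

$$(\hat H_\sigma(P)-z)^{-1}=\frac{\Pi_\sigma(P)}{\hat E_\sigma(P)-z}+R^\perp,\qquad\|R^\perp\|\le\frac{\Gamma+8}{r^2}.\tag{5}$$

*Passing to a smaller scale.* Let $\sigma$ be regular, and put $\sigma'=\tau\sigma$ and $r'=\tau r$ with $0<\tau\le\rho$. Consider the region

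$$|q|\le2r',\qquad|\zeta|\le4r'^2,\qquad|\Delta|\ge\theta r'^2/4,\tag{6}$$

and write $W_X=r'\sqrt{r'^2+D_X}$. We claim that in this region

$$\|T^{-1}\|\le\Gamma/(4W_X).\tag{7}$$

If $|\Delta|\ge\theta r^2$, this follows from (A), because $\tau\le1/4$.

Otherwise (4) gives $d_X\le\theta r^2+12r'^2\le r^2/16$. With (2) this implies $|q-K_X|\le r$ and $|\zeta-\eta_X|<r^2$, so (5) applies. In the region (6) we have $r'^2\le128|\Delta|$ and $d_X\le1537|\Delta|$, and hence

$$r'^2+D_X\le L|\Delta|.$$

By (B), the denominator in (5) differs from $\Delta$ by at most

$$\tfrac t2|q-K_X|^2\le4t(r'^2+d_X)\le|\Delta|/2.\tag{8}$$

We also have $W_X\le L|\Delta|$ and $W_X\le\tau\sqrt L\,r^2$. Therefore

$$\|T^{-1}\|\le\frac4{|\Delta|}+\frac{\Gamma+8}{r^2}\le\frac{4L+\tau\sqrt L(\Gamma+8)}{W_X}\le\frac{8L}{W_X},$$

which is (7). The gain of a factor $1/4$ will keep $\Gamma$ from growing under iteration.

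*Adding a shell.* We now adjoin the modes with $\sigma'^2<D(k)\le\sigma^2$ and $|k|\le\Lambda$. We couple them by $\mu\phi(u)$, where $u$ is real and supported in this shell and $\mu$ is complex. Primes denote the resulting operators, for now with the old center.

At $\mu=0$, the operator $T'(X,q,\zeta)$ is diagonal in the configuration $Y$ of shell phonons and equals $T(X\cup Y,q,\zeta)$. If $Y$ contains $N\ge1$ phonons, then $D_Y\ge N\sigma'^2$. By (2) and (4),

$$|\Delta(X\cup Y,q,\zeta)|\ge\kappa\sigma'^2-12r'^2=r'^2.\tag{9}$$

Thus (7) applies to every $Y$. In the region (6), the inverse $R_0$ of $T'$ at $\mu=0$ obeys

$$\|R_0\|\le\frac\Gamma{4W_X},\qquad\|(N+1)^{1/2}R_0\|\le\frac\Gamma{4r'^2}.$$

Since $\|\phi(u)(N+1)^{-1/2}\|\le2\|u\|$, we obtain

$$\|\mu\phi(u)R_0\|\le\beta:=\frac{\Gamma|\mu|\,\|u\|}{2r'^2}.$$

For $\beta\le1/2$ the Neumann series converges, and in the region (6)

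$$\|T'^{-1}\|\le\frac\Gamma{2W_X},\qquad\|T'^{-1}-R_0\|\le\frac{\Gamma\beta}{2r'^2}.\tag{10}$$

Let $|P-P_*|\le2r'$. For empty $X$, the circle $|z-f|=4r'^2$ lies in the region (6). At $\mu=0$ it encloses only the simple eigenvalue $\hat E_\sigma(P)$, by (B) and (9). By continuity it encloses one simple eigenvalue $\hat E'(P)$ whenever $\beta\le1/2$. Integrating (10) around the circle gives

$$\big\|\Pi'-\Pi_\sigma\otimes|\Omega\rangle\langle\Omega|\big\|\le2\Gamma\beta.\tag{11}$$

The shift $\hat E'-\hat E_\sigma$ is analytic in $\mu$, bounded by $8r'^2$, and zero at $\mu=0$. It is even in $\mu$, by conjugation with $(-1)^N$. The Schwarz lemma on the disc $\beta\le1/2$ gives

$$|\hat E'-\hat E_\sigma|\le32\beta^2r'^2,\qquad|\hat E'-\hat E_\sigma-\delta^{(2)}|\le256\beta^4r'^2.\tag{12}$$

Here $\delta^{(2)}$ is the usual second-order term,

$$\delta^{(2)}(P)=-\mu^2\!\int u(k)^2\,\mathrm{Tr}\Big[\Pi_\sigma(P)\big(H_\sigma(P-k)+\epsilon(k)-E_\sigma(P)\big)^{-1}\Big]d^3k.\tag{13}$$

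*Retuning the momentum.* Take $\tau=\rho$, $\mu=\lambda$ and $u=v$ on the shell, and let $\beta$ be small. By (12) and Cauchy's estimates, on $|P-P_*|\le3r'/2$ the shift has gradient $O(\beta^2r')$ and Hessian $O(\beta^2)$. The map $q\mapsto q-\nabla\hat E'(P_*+q)$ is therefore a contraction of the ball $|q|\le r'/2$. Its fixed point defines a new center $P'_*$, and we put $f'=\hat E'(P'_*)$. Then

$$|P'_*-P_*|\le C\beta^2r',\qquad|f'-f|\le C\beta^2r'^2,$$

$$\|\nabla^2\hat E'(P'_*)-\nabla^2\hat E_\sigma(P_*)\|\le C\beta^2.\tag{14}$$

Together with (11), this gives (B) at the scale $\sigma'$ with tolerance $t'=t+C\beta$.

To check (A), take $(X,q,\zeta)$ as in (A) for the new scale and center. Referring the same point to the old center changes $\Delta$ by at most $C\beta^2(r'^2+d_X)\le|\Delta|/2$, where we used (4). The point then lies in the region (6), and (10) gives (A). Hence $\sigma'$ is regular, provided $t'\le10^{-5}$.

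*Iteration.* Put $\sigma_j=\rho^j$ for integer $j$, and label all quantities by $j$. Start at a scale with $\sigma_j^2\ge\Lambda^2+\Lambda$, where no modes are present. There we take

$$P_*=we_3,\qquad f=-w^2/2,\qquad t=0,$$

so that $T=\Delta$. Condition (B) is immediate. Condition (A) follows from $r^2+D_X\le L|\Delta|$, which is a consequence of (2) and (4).

By (3), the step from $\sigma_j$ to $\sigma_{j+1}$ has

$$\beta_j\le C|\lambda|\min\big(\sigma_j^{1/2},\sigma_j^{-1/2}\big).\tag{15}$$

Thus $\sum_j\beta_j\le C|\lambda|$, independently of $\Lambda$ and $w$. There is therefore an $\alpha_0>0$, depending only on $m$, such that all scales are regular for $|\alpha|\le2\alpha_0$ and $w\in\mathcal D$.

## IV. CONVERGENCE OF THE PERTURBATION SERIES

By axial symmetry the centers have the form $(p_je_3,f_j)$. By the implicit function theorem, $p_j$ and $f_j$ are analytic in $(\lambda,w)$. They are even in $\lambda$, and hence analytic in $\alpha$. Inversion symmetry gives $p_j=0$ at $w=0$.

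Put $h_j=\partial_3^2E_j(p_je_3)$. From now on, primes denote derivatives. Differentiating the stationarity condition with respect to $w$ gives

$$f_j'=-p_j,\qquad p_j'=1/h_j.\tag{16}$$

By (14) and (15), $f_j$, $p_j$ and $h_j$ converge uniformly as $j\to\infty$. Their limits $F$, $p$ and $h$ obey (16), and for $j\ge0$

$$|F-f_j|\le C\sigma_j^3,\qquad|p-p_j|\le C\sigma_j^2,\qquad|h-h_j|\le C\sigma_j.\tag{17}$$

Cauchy's estimate and (B) give $|h_j'|\le C/\sigma_j$. With (17), this shows that $h$ is Hölder continuous on $\mathcal D$ with exponent $1/2$, uniformly in $\Lambda$. Since $|h-1|\le10^{-5}$, the Schwarz lemma in $\alpha$ gives

$$|p'-1|\le\frac{|\alpha|}{2\alpha_0},\qquad|p-w|\le\frac{|\alpha|}{2\alpha_0}.\tag{18}$$

*Identification with the ground state.* Let $\lambda$ and $w$ be real, so that the centers are real. Let $\tilde H_j(P)$ be the Hamiltonian (1) on the full Fock space, with the coupling switched off for $D\le\sigma_j^2$. It is diagonal in the configuration $X$ of uncoupled phonons. The fibers of $\tilde H_j(p_je_3)-wp_j-f_j$ are the operators $T(X,0,0)$ with $s=0$.

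Each fiber becomes invertible when any $s>0$ is added. If $\Delta\ge\theta r_j^2$, this is (A). Otherwise it follows from (5), because $\hat E_j\ge f_j$ at real momenta. Hence $f_j+wp_j$ is the ground state energy of $\tilde H_j(p_je_3)$.

Similarly, (A) with no phonons shows that $\hat H_j(P)$ has no spectrum below $f_j-\theta r_j^2$ for real $P$ in the ball of (B). So $E_j(P)$ is the lowest eigenvalue of $H_j(P)$ there, and it does not depend on the value of $w$ used to construct it.

As $j\to\infty$, the difference $H_\Lambda(pe_3)-\tilde H_j(p_je_3)$ tends to zero as a relatively bounded form. This holds because $p_j\to p$ and $\int_{D\le\sigma_j^2}v^2/\epsilon\,d^3k\to0$. The resolvents and the ground state energies therefore converge, and

$$E_\Lambda(p(w))=F(w)+wp(w),\qquad E_\Lambda'(p(w))=w.\tag{19}$$

The second relation follows by differentiating the first.

Extend the projections $\Pi_j(p_je_3)$ by the vacuum on the missing modes. By (11), (14) and Cauchy's estimate, consecutive projections differ by at most $C\beta_j$, also for complex $\lambda$. They converge in norm, and for real $\lambda$ the limit $\Pi$ projects on a ground state. The function $\langle\Omega|\Pi|\Omega\rangle$ is bounded, analytic in $\alpha$, and equal to $1$ at $\alpha=0$. Hence $Z\ge1-C\alpha$.

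*Removal of the ultraviolet cutoff.* Take $w=0$ and $j\le0$. To reach the scale $\sigma_{j+1}$ we need only that $\sum_{i\le j}\beta_i\le C|\lambda|\sigma_j^{-1/2}$ be small. So $f_{j+1}-f_j$ is analytic and $O(\sigma_j^2)$ in the larger disc $|\alpha|\le\sigma_j/C$. Its Taylor remainder beyond the order $\alpha^2$ is therefore $O(|\alpha|^3/\sigma_j)$, which is summable over $j\le0$. After decreasing $\alpha_0$ if necessary, we find that $F(\alpha,0)$ is a combination of $\alpha$ and $\alpha^2$ plus a function bounded uniformly in $\Lambda$.

For real $\alpha\ge0$, the quantity $F(\alpha,0)-\Sigma_\Lambda=E_\Lambda(0)-\Sigma_\Lambda$ converges. Using two values of $\alpha$, we see that its polynomial part has bounded coefficients. Together with (18), this bounds $F-\Sigma_\Lambda$ for all complex $\alpha$ in the disc and all $w\in\mathcal D$.

The functions $F-\Sigma_\Lambda$ and their first two $w$-derivatives are also equicontinuous on $\{|\alpha|\le\alpha_0\}\times\mathcal D$. They therefore have uniform limit points as $\Lambda\to\infty$.

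Each $E_\Lambda(P)-P^2/2$ is concave, being an infimum of affine functions. The convergence of $E_\Lambda-\Sigma_\Lambda$ is thus locally uniform in $P$, and every limit point satisfies (19) with $E_\infty$. For $0\le w<1$, this identifies $p(w)$ as the least $P\ge0$ with $E_\infty'(P)=w$. The limit point is therefore unique for real parameters, and by analyticity it is unique everywhere. We denote it again by $F$.

Finally, fix $P<p(1)$. The spectral measures of $\Omega$ converge weakly. For large $\Lambda$ they have atoms of weight at least $1-C\alpha$ at the converging energies $E_\Lambda(P)-\Sigma_\Lambda$, so the limit has such an atom at $E_\infty(P)$.

Applying Cauchy's inequalities to (18), we have proved the following.

**Theorem 1.** *For every mass ratio there is an $\alpha_0>0$ such that, for all $1\le\Lambda\le\infty$ and all $w\in\mathcal D$, the series*

$$F(\alpha,w)=-\tfrac12w^2+\sum_{n\ge1}\alpha^nF_n(w)$$

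*converges for $|\alpha|<\alpha_0$. Its coefficients are analytic inside $\mathcal D$, and their first two derivatives are continuous on $\mathcal D$, with*

$$|F_n'(w)|\le\alpha_0^{-n},\qquad|F_n''(w)|\le\alpha_0^{-n}.$$

*For $0\le\alpha<\alpha_0$ and $0\le w\le1$, the exact ground state energy is given by*

$$P=-\partial_wF,\qquad E_\Lambda(P)=F+wP,\qquad E_\Lambda'(P)=w.$$

*The Green's function has a pole at this energy with weight $Z\ge1-C\alpha$. For $\Lambda=\infty$ the last statement is made for $w<1$.*

## V. DISPERSION RELATION AND THE CRITICAL MOMENTUM

The effective mass is $p'(0)$. The Landau critical momentum, at which the group velocity first reaches $c$, is $p(1)$. Both are sums of convergent series:

$$M_{ef}=1-\sum_{n\ge1}\alpha^nF_n''(0),\qquad P_c=1-\sum_{n\ge1}\alpha^nF_n'(1).\tag{20}$$

Truncating either series after $N$ terms gives an error of at most $(\alpha/\alpha_0)^{N+1}/(1-\alpha/\alpha_0)$, for every cutoff. In particular, the two-loop approximation to the mass has an error $O(g_M^3)$ uniformly in $\Lambda$.

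The expansion of Ref. [1] is taken at fixed momentum $0\le P<1$. By (18), for $|\alpha|\le\alpha_0(1-P)$ the map $w\mapsto P+w-p(w)$ is a contraction of the disc $|w-P|\le(1-P)/2$, which lies in $\mathcal D$. Its fixed point is analytic in $\alpha$, and so is $E=F+wP$.

The same argument applies to each $H_j$, where the Taylor series is the ordinary expansion of an isolated pole. Uniform convergence lets us remove the cutoffs term by term. Thus *the diagrammatic series for $E(P)$ converges at least for $|\alpha|<\alpha_0(1-|P|/Mc)$.*

*The first coefficients.* Put $A_k=\epsilon(k)+k^2/2-wk_3$. At $P=we_3$, the Rayleigh–Schrödinger coefficients of $\alpha$ and $\alpha^2$ are

$$E^{(1)}=-\int\frac{v(k)^2}{A_k}\,d^3k,$$

$$E^{(2)}=\frac12\iint\frac{v(k)^2v(l)^2\,(k\cdot l)(A_k+A_l)}{A_k^2A_l^2(A_k+A_l+k\cdot l)}\,d^3k\,d^3l.$$

Passing to fixed velocity gives $F_1=E^{(1)}$ and $F_2=E^{(2)}-\frac12(\nabla E^{(1)})^2$, that is,

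$$F_2(w)=-\frac12\iint\frac{v(k)^2v(l)^2\,(k\cdot l)^2}{A_k^2A_l^2(A_k+A_l+k\cdot l)}\,d^3k\,d^3l.$$

The integrals run over $|k|,|l|\le\Lambda$, and the limit $\Lambda\to\infty$ is taken after differentiating in $w$. With $y=\epsilon(k)/k+k/2$, angular integration of $F_1'$ gives

$$P_c=1+\frac\alpha{2m^3}\int_0^\infty\frac{k^3\,dk}{\epsilon(k)}\left[\frac{2y}{y^2-1}-\ln\frac{y+1}{y-1}\right]+O(\alpha^2).\tag{21}$$

The first-order term is that of mean-field theory [11].

The bracket equals $\sum_{n\ge1}\frac{4n}{2n+1}y^{-2n-1}$. Keeping only $n=1$ gives the corresponding formula for $M_{ef}$. Hence $P_c>M_{ef}c>Mc$ at small positive coupling for every mass ratio, and the relation $P_c=M_{ef}c$ of Ref. [12] is not exact in this model.

For $m=M$ we substitute $k=2\sinh\vartheta$, so that $y=e^\vartheta$. An integration by parts turns the coefficient of $\alpha$ in (21) into $2\int_0^\infty e^{-\vartheta}(\vartheta\coth\vartheta)'d\vartheta$. We obtain

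$$\frac{P_c}{Mc}=1+\Big(\frac{\pi^2}2-4\Big)g_M+O(g_M^2),\qquad\frac{M_{ef}}M=1+\frac{32}{45}g_M+O(g_M^2).$$

*The energy shift from one soft shell.* We now determine the spectrum near $P_c$ to all orders. Fix $0\le\alpha<\alpha_0$ and a finite $\Lambda$. Denote the centers at $w=1$ by $(p_j^c\,e_3,f_j^c)$, and put $M_c=p'(1)$. Let $S_i$ be the shell $\sigma_{i+1}^2<D\le\sigma_i^2$.

For large $i$, choose $l<i$ so that $\xi=\sigma_i/\sigma_l$ satisfies $\rho\sigma_i^{1/11}<\xi\le\sigma_i^{1/11}$. Apply (12) in a single step from $\sigma_l$ to $\sigma_{i+1}$. Do this twice, once with the coupling in $S_i$ switched on and once with it switched off. In both cases $\beta\le C\sigma_i^{1/2}\xi^{-5/2}$ by (3), so $\beta^4r_{i+1}^2=O(\xi\sigma_i^3)$.

Let $P=(p_l^c+q)e_3$ with complex $|q|\le r_{i+1}/2$. By (17), the centers at the scales $l$, $i$ and $i+1$ differ by $o(r_{i+1})$ in momentum and by $o(r_{i+1}^2)$ in energy. The two eigenvalues just obtained are therefore $\hat E_{i+1}(P)$ and $\hat E_i(P)$. Subtracting them and using (13),

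$$E_{i+1}(P)-E_i(P)=-\alpha\int_{S_i}v(k)^2\,G(k)\,d^3k+O(\xi\sigma_i^3),$$

$$G(k)=\mathrm{Tr}\Big[\Pi_l(P)\big(H_l(P-k)+\epsilon(k)-E_l(P)\big)^{-1}\Big].$$

On $S_i$ we have $|k|\le\sigma_i$ and $k_1^2+k_2^2\le2\sigma_i^3$. The third derivatives of $E_l$ are $O(1/r_l)$, and $h_l=1/M_c+O(\sigma_l)$. Taylor expansion gives

$$E_l(P-k)+\epsilon(k)-E_l(P)=\mathcal N+O(\xi\sigma_i^2),\qquad\mathcal N=|k|-k_3+\frac{k_3^2-2qk_3}{2M_c}.$$

The resolvent in $G$ is $T^{-1}$ for the one-phonon configuration $k$, with $\zeta=\hat E_l(P)-f_l^c$. By (8) and (9), its $\Delta$ obeys $4|\mathcal N|\ge|\Delta|\ge r_{i+1}^2$ for large $i$. There are two cases.

- If $|\Delta|\ge\theta r_l^2$, then $1/\mathcal N$ is $O(r_l^{-2})$, and so is $G$, by (A).
- Otherwise we use (5). Its numerator is $\mathrm{Tr}[\Pi_l(P)\Pi_l(P-k)]=1+O(\xi)$, by Cauchy's estimate.

In both cases $G=1/\mathcal N+O(\xi\sigma_i^{-2})$. With (3) this gives

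$$E_{i+1}(P)-E_i(P)=J_i(q)+O(\xi\sigma_i^3),\qquad J_i(q)=-\frac\alpha{4\pi m^3}\int_{S_i}\frac{|k|\,d^3k}{\mathcal N},\tag{22}$$

and $J_i=O(\sigma_i^3)$. The third derivative of $J_i$ at $q=0$ is

$$J_i'''(0)=-\frac{3\alpha}{2\pi m^3M_c^3}\int_{S_i}\frac{|k|\,k_3^3\,d^3k}{(|k|-k_3+k_3^2/2M_c)^4}.$$

The half $k_3<0$ contributes $O(\sigma_i^3)$. In the other half put $|k|-k_3=k^2x$, so that

$$d^3k=2\pi|k|^3\,d|k|\,dx,\qquad D=k^2(1+x),\qquad k_3=|k|(1-|k|x).$$

Here $|k|x\le\sigma_i\sqrt x$. Replacing $1-|k|x$ by $1$, and dropping the restriction $|k|x\le1$, changes the integral by $O(\sigma_i)$. At fixed $x$, the integral of $d|k|/|k|$ over the shell is $\ln(1/\rho)$. Hence

$$J_i'''(0)=-\frac{3\alpha\ln(1/\rho)}{m^3M_c^3}\int_0^\infty\frac{dx}{(x+1/2M_c)^4}+O(\sigma_i)=-\frac{8\alpha}{m^3}\ln\frac1\rho+O(\sigma_i).\tag{23}$$

The renormalized mass $M_c$ has cancelled.

*Summation over shells.* For real $w<1$ close to $1$, choose $j$ with $\rho r_j<16(1-w)\le r_j$. For every sufficiently large $i<j$, the point $p_j(w)$ corresponds in (22) to

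$$q=O(\sigma_j+\sigma_l^2),\qquad|q|\le r_{i+1}/4.$$

Cauchy's estimates applied to (22), together with (23), give

$$(E_{i+1}-E_i)'''\big(p_j(w)\big)=-\frac{8\alpha}{m^3}\ln\frac1\rho+O\big(\sigma_i^{1/11}+\sigma_j/\sigma_i\big).$$

The errors have a bounded sum over $i<j$. The scales before some fixed large $i_0$ contribute $E_{i_0}'''=O(1)$, by (B). Therefore

$$E_j'''\big(p_j(w)\big)=-\frac{8\alpha}{m^3}\ln\frac1{1-w}+O(1).$$

It remains to include the shells beyond $j$. By (17), $F-f_j=O(\sigma_j^3)$ on $\mathcal D$. The distance from $w$ to the boundary of $\mathcal D$ is of order $\sigma_j$, so $F'''-f_j'''=O(1)$. From (16) and (19),

$$f_j'''=E_j'''/h_j^3,\qquad F'''=E_\Lambda'''/h^3,\qquad h=h_j+O(\sigma_j).$$

Since $P_c-p(w)$ is comparable to $1-w$, we conclude that

$$E_\Lambda'''(P)=-\frac{8\alpha}{m^3}\ln\frac1{P_c-P}+O(1).$$

The error is uniform in $\Lambda$, and $F'''(w)$ converges as $\Lambda\to\infty$ at each $w<1$. The formula therefore holds for $\Lambda=\infty$ as well. Integrating three times and restoring units gives our second result.

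**Theorem 2.** *For $0\le\alpha<\alpha_0$ and $1\le\Lambda\le\infty$, as $P$ increases to $P_c$,*

$$E(P)=E(P_c)-c(P_c-P)+\frac{(P_c-P)^2}{2M_c}+\frac{g^2n}{3\pi^2mc^2}(P_c-P)^3\ln\frac{Mc}{P_c-P}+O\big((P_c-P)^3\big).$$

*The mass $M_c=M\big[1-\sum_{n\ge1}\alpha^nF_n''(1)\big]$ is finite and positive. The coefficient of the logarithm has no higher-order corrections.*

For $\alpha>0$ the analytic branch of the spectrum thus ends exactly at $P_c$, with a singularity of the type predicted in Ref. [13]. Its coefficient does not depend on the impurity mass. It equals $1/2\pi$ times the coefficient of $(P-Mc)^3$ in the Golden rule emission rate, whose cubic onset is discussed in Ref. [19].

The same calculation shows why the velocity is the appropriate variable. Solving $p(w)=P$ order by order, one finds that the $\alpha^4$ coefficient of $E(P)$ contains $F_1'(P)^3F_1'''(P)/6$. All its other terms involve at most two derivatives of the $F_n$ and remain bounded. The integral in (23) shows that $F_1'''$ diverges logarithmically as $P\to Mc$. The expansion at fixed momentum therefore fails at $Mc$, whereas the series (20) reaches $P_c$.

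## VI. CONCLUSION

We have shown that the weak-coupling expansion for an impurity coupled linearly to Bogoliubov phonons converges without infrared or ultraviolet cutoff. At fixed velocity, a single range of couplings covers the spectrum from rest to the Landau critical momentum. This gives convergent series with geometric error bounds for the effective mass and the critical momentum. It also extends the existence of the quasiparticle beyond $Mc$ and fixes the leading singularity at the end of the branch exactly.

The radius $\alpha_0$ depends on the mass ratio, and the value supplied by the proof is small and far from optimal. We have not treated momenta above $P_c$, or the two-phonon terms that correct the linear model at third order in the scattering length [6].
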